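\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\HCS}{\mathit{HCS}}
\newcommand{\Sk}{\mathit{Sk}}
\newcommand{\TFNP}{\mathbf{TFNP}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{On the exact complexity of Herbrand consistency search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a consistent sentence. Its Herbrand consistency search
problem asks for a satisfying assignment to a given conjunction of term
instances of the skolemization of $\Phi$. Pudl\'ak proved that every
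total polynomial search problem is reducible to a problem of this kind.
We show that every total polynomial search problem is \emph{equivalent}
to one, and that the equivalence can be many-one if and only if many
instances of the problem can be reduced to one instance. The sentence
can be chosen logically equivalent to another sentence whose problem is
solvable in polynomial time. Hence Pudl\'ak's question whether
provability implies reducibility has a negative answer, unless
$\TFNP=\FP$. We determine the quantifier prefixes for which the answer
is positive. We also determine, for every prefix of pure predicate
logic, which search problems its sentences define.
\end{abstract}

\section{Introduction}

Consider a consistent universal sentence
$\Phi=\forall x_1\dots\forall x_k\,\phi(x_1,\dots,x_k)$. By Herbrand's
theorem, each finite conjunction of term instances of $\phi$ is
propositionally satisfiable. Pudl\'ak~\cite{P15} introduced the problem
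$\HCS(\Phi)$ of finding a satisfying assignment to a given conjunction
of this kind, and extended it to prenex sentences by skolemization. It
belongs to $\TFNP$, the class of total polynomial search problems. The
main theorem of~\cite{P15}, restated in~\cite[Theorem~4.5]{P17}, says
that every $R\in\TFNP$ is many-one reducible to $\HCS(\Phi)$ for some
consistent universal $\Phi$. We know of no later improvement. The
theorem leaves three questions open, and we answer them in this paper.

\medskip
1. \emph{Which problems are Herbrand consistency search problems?} Let
$R^*$ be the problem of solving a list of instances of $R$. We show that
$\HCS(\Phi)$ can be made many-one equivalent to $R^*$
(Theorem~\ref{t-main}). So every degree of $\TFNP$ under polynomial
Turing reductions contains an $\HCS$ problem, and the many-one degree of
$R$ contains one exactly when $R^*$ is many-one reducible to $R$. Under
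two plausible hardness assumptions, some $R$ violates this condition
(Theorem~\ref{t-sep}).

2. \emph{Does the complexity depend only on what the sentence says?}
Pudl\'ak asked whether $\Phi\vdash\Psi$ implies that $\HCS(\Psi)$ is
reducible to $\HCS(\Phi)$, and singled this out as the most important
problem of~\cite{P15}. He proved it for universal and for existential
$\Psi$. We show that any two problems $R^*$ and $S^*$ are represented by
two logically equivalent sentences (Corollary~\ref{c-two}). The
implication holds when $\Psi$ has a prefix in $\exists^*\forall^*$ or
$\exists^*\forall\exists^*$, and for each other prefix it is equivalent
to $\TFNP=\FP$ (Corollary~\ref{c-problem}). The phenomenon is not
limited to specially designed sentences: \emph{every} consistent
sentence of pure predicate logic has an equivalent form whose problem
has circuits of size $n^{O(\log\log n)}$ (Theorem~\ref{t-every}).

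3. \emph{How simple can the sentence be?} Two variables, two unary
function symbols and one binary relation symbol suffice. In pure
predicate logic we prove a trichotomy (Theorem~\ref{t-prefix}). The
sentences with a given prefix define either only problems in $\FP$, or
exactly the problems $U^*$ with $U$ unary, or exactly all problems
$R^*$. The last case occurs when the prefix contains one of
$\forall\exists\exists\forall$, $\forall\exists\forall\exists$,
$\forall\forall\exists\forall$, $\forall\forall\forall\exists$ as a
subsequence.

\medskip
As in~\cite{P15}, our sentences describe computations that check a
guessed solution. Coding a computation by binary relations on a
successor chain is the classical method of B\"uchi~\cite{Buchi} and of
Kahr, Moore and Wang~\cite{KMW}, and the finite model theorems
collected in~\cite{BGG} give the easy case of the trichotomy. The
reductions of the classical decision problem only have to preserve
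satisfiability. We also need short terms for the inputs, and a model in
which all atoms are easy to evaluate with the help of $R$. For this
reason the classical prefix classes split further.

It is known that the form of skolemization can strongly affect the size
of Herbrand proofs~\cite{BL}; for recent work on the structure of such
proofs see~\cite{BP}. Those results concern refutable sentences, whereas
ours concern the search for partial models of consistent ones. Our
answer to the second question rests on a simple device. If a sentence
offers two candidates for a witness, then the solver may decide which of
them is the real one after seeing the whole instance.

\section{Preliminaries}

We work in first order logic without equality. A sentence is
\emph{pure} if it has no function symbols and no constants. The
skolemization $\Sk(\Phi)$ of a prenex sentence replaces each existential
variable by a new function symbol applied to all preceding universal
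variables. Terms are written as strings and may contain variables.

\begin{definition}[\cite{P15}]
Let $\Phi$ be a consistent prenex sentence and let
$\phi(x_1,\dots,x_k)$ be the matrix of $\Sk(\Phi)$. An instance of
$\HCS(\Phi)$ is a list $\bar\tau_1,\dots,\bar\tau_n$ of $k$-tuples of
terms in the language of $\phi$. A solution is an assignment of truth
values to atomic formulas that satisfies $\bigwedge_i\phi(\bar\tau_i)$.
\end{definition}

A problem in $\TFNP$ is a polynomial time relation $R(w,y)$ such that
every $w$ has a solution $y$, with solutions of polynomially bounded
length. Strings that do not have the intended form of an instance get a
trivial solution. The problem is in $\FP$ if solutions can be found in
polynomial time, and it is \emph{unary} if its instances are the strings
$1^n$. We write $R\le_T S$ if $R$ can be solved in polynomial time with
an oracle returning arbitrary solutions to $S$, and $R\le_m S$ if one
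query suffices. The corresponding equivalences are $\equiv_T$ and
$\equiv_m$.

\begin{definition}
An instance of $R^*$ is a list of instances of $R$. A solution is a list
of solutions, one for each of them.
\end{definition}

Clearly $R\le_m R^*\le_T R$, and $R\le_m S$ implies $R^*\le_m S^*$.
Several instances of $\HCS(\Phi)$ can be concatenated into one, so
$\HCS(\Phi)^*\equiv_m\HCS(\Phi)$. Hence
\begin{equation}\label{e-star}
R\le_m\HCS(\Phi)\quad\text{implies}\quad R^*\le_m\HCS(\Phi).
\end{equation}

If a map on atoms sends every conjunct of $\Gamma$ to a conjunct of
$\Gamma'$, then satisfying assignments of $\Gamma'$ pull back to
satisfying assignments of $\Gamma$. This has two consequences that we use
freely. First, instances may contain function symbols foreign to
$\phi$: replace the maximal subterms beginning with such symbols by
variables. Second, vacuous quantifiers do not change the many-one degree
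of $\HCS(\Phi)$: erase the additional arguments of the Skolem functions,
or fill them with a fixed variable.

\medskip
{\it Example.} If $\Phi$ has a finite model, then so does $\Sk(\Phi)$.
Evaluating terms and atoms in that model shows that $\HCS(\Phi)\in\FP$.
Every consistent sentence in the following classes has a finite model,
see~\cite[Chapter~6]{BGG}:
\begin{itemize}
\item[(F1)] pure sentences with a prefix in $\exists^*\forall^*$ or
  $\exists^*\forall\forall\exists^*$ (Bernays and Sch\"onfinkel;
  G\"odel, Sch\"utte);
\item[(F2)] sentences with a prefix in $\exists^*\forall\exists^*$ and
  arbitrary symbols (Gurevich);
\item[(F3)] sentences all of whose symbols are unary (L\"ob, Gurevich).
\end{itemize}

We will view Turing machines as cellular automata. Let
$\Sigma=\{0,1,\#\}$. A \emph{row} is a sequence $(a_i,b_i)_{i\in\Z}$,
where the letters $a_i\in\Sigma$ form the \emph{text} and the bits $b_i$
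form the \emph{guess}. Cells with $a_i=\#$ are \emph{walls}. Let $M$ be a
deterministic one-tape machine that starts on a wall, moves right in its
first step, and never returns to that wall. Run a copy of $M$ from every
wall of the row, and let a head disappear if it enters a wall. Heads
never meet, so this process is described by a finite set $Q$ and maps
$\iota:\Sigma\times\{0,1\}\to Q$ and $\delta:Q^3\to Q$. Cell $i$ has
state $\iota(a_i,b_i)$ at time $0$. At time $s+1$ it has state
$\delta(p,q,r)$, where $p,q,r$ are the states of the cells $i-1,i,i+1$
at time $s$. A state is \emph{rejecting} if it shows a head that has
rejected. The state of cell $i$ at time $s$ depends only on the cells
$i-s,\dots,i+s$ of the row.

\section{Main result}\label{s-main}

\begin{theorem}\label{t-main}
For every $R\in\TFNP$ there is a consistent universal sentence $\Phi$
such that $\HCS(\Phi)\equiv_m R^*$. The sentence can be chosen with two
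variables, two unary function symbols, one binary relation symbol, and
no other symbols.
\end{theorem}

\begin{corollary}\label{c-degrees}
Every $R\in\TFNP$ is Turing equivalent to an $\HCS$ problem. It is
many-one equivalent to an $\HCS$ problem if and only if $R^*\le_m R$.
\end{corollary}

The corollary follows from the theorem and~(\ref{e-star}). For example,
{\bf PLS}, {\bf PPA}, {\bf PPAD} and {\bf PPADS} are closed under Turing
reductions~\cite{BJ}, so each has a many-one complete problem of the
form $\HCS(\Phi)$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
We first explain the idea. The elements of the intended model are words.
The function $f$ deletes the last letter, and $g$ appends a fixed block
of letters. A pair $(x,f^sx)$ records the state of the cell $f^sx$ at
time $s$. The axioms say that the automaton never rejects, which forces
a correct guess behind every encoded input. Conversely, a short term
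denotes a short word, so only a few guesses are needed to evaluate the
atoms in which it occurs. The same formulas and the same model will be
used in Sections~\ref{s-red} and~\ref{s-prefix}.

By padding instances and solutions, which preserves the many-one degree,
we may assume that $R(w,y)$ implies $|y|=|w|$. Let $\code w$ be obtained
from $w$ by replacing $0$ by $001$ and $1$ by $010$, and appending
$000$. This code is prefix-free, and $\code w$ is a concatenation of the
blocks $0$ and $01$.

The machine $M$ reads the text until it has seen a word $\code w$. If
the text cannot be continued to such a word, it stops without rejecting.
Otherwise it reads the guess $y$ in the next $|w|$ cells, and it rejects
if and only if $R(w,y)$ fails. This takes at most $t(|w|)$ steps, where
$t$ is a polynomial with $t(n)\ge n$.

We use unary relation symbols $G$ and $A_a$ for $a\in\Sigma$, and binary
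ones $E$ and $T_q$ for $q\in Q$. Write $G^1$ for $G$ and $G^0$ for
$\neg G$. Let $\theta(x,z)$ be the conjunction of the following
formulas, for all $a\in\Sigma$, $b\in\{0,1\}$ and $p,q,r\in Q$.
\begin{enumerate}
\item $A_a(x)\wedge G^b(x)\to T_{\iota(a,b)}(x,x)$.
\item $T_p(f^2x,f^2z)\wedge T_q(fx,fz)\wedge T_r(x,z)\to
  T_{\delta(p,q,r)}(x,fz)$.
\item $\neg T_q(x,z)$, if $q$ is rejecting.
\item $E(x,z)\to E(fx,fz)\wedge(A_a(x)\to A_a(z))$.
\end{enumerate}
Put
\begin{align*}
\alpha(x,y)&:=E(x,f^3y)\wedge A_0(f^2y)\wedge A_1(fy)\wedge A_\#(y),\\
\Phi_R&:=\forall x\forall z\,(\theta(x,z)\wedge\alpha(x,gx)).
\end{align*}
Note that $f$ is the only function symbol in $\theta$ and $\alpha$.

A \emph{history} is a map $u:\{i\in\Z\mid i\le h(u)\}\to\Sigma$, where
$h(u)\in\Z$, whose value is $\#$ at all but finitely many places. We
write it down by giving $h(u)$ in unary and the letters from the first
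one different from $\#$. Let $fu$ be $u$ without its last letter, let
$gu$ be $u$ followed by $01\#$, and let $o$ be the history with $h(o)=0$
consisting of walls. A word $w$ \emph{occurs} in $u$ if $\#\code w$ is a
factor of $u$.

Let $\gamma$ be any function such that $R(w,\gamma(w))$ for all $w$. We
define a structure $H_\gamma$ on the set of histories.
\begin{itemize}
\item $E$ is the identity, and $A_a(u)$ says that $u$ ends with $a$.
\item $G(u)$ holds if $u$ ends with $\#\code w e$, where
  $e\in\{0,1\}^j$, $1\le j\le|w|$, and the $j$th bit of $\gamma(w)$
  is~$1$. There is at most one such decomposition of $u$.
\item The \emph{row of $u$} has text $u$. Its guess at $i\le h(u)$ is the
  truth value of $G(f^{h(u)-i}u)$, and it continues by $(\#,0)$ to the
  right of $h(u)$. We let $T_q(u,u')$ hold if $u'=f^su$ for some
  $s\ge0$, and the automaton started on the row of $u$ has state $q$ in
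  cell $h(u')$ at time $s$.
\end{itemize}

\begin{lemma}\label{l-model}
$H_\gamma$ is a model of $\Phi_R$. The truth of an atom on given
histories can be computed in polynomial time from the values $\gamma(w)$
for the words $w$ occurring in them.
\end{lemma}
\begin{proof}
Axioms 1 and 4 and the formula $\alpha(x,gx)$ are immediate. For
axiom~2, suppose that its premises hold for $(u,u')$. Then $u'=f^su$ for
some $s$; put $i=h(fu')$. For $j\le2$, the state of the cell $h(f^ju')$
at time $s$ depends only on cells up to $h(f^ju)$, and there the rows of
$f^ju$ and $u$ agree. So $p,q,r$ are the states of the cells $i-1,i,i+1$
at time $s$ in the run on the row of $u$. Since $fu'=f^{s+1}u$, the
conclusion holds.

A copy of $M$ can reject only after reading some $\code w$ and $|w|$
further cells without meeting a wall. The guess in these cells is
$\gamma(w)$, so it does not reject. This proves axiom~3. Finally,
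$T_q(u,u')$ is decided by simulating $h(u)-h(u')$ steps of the
automaton, and the row of $u$ depends on $\gamma$ only through the words
occurring in $u$.
\end{proof}

Given an instance of $\HCS(\Phi_R)$, evaluate its terms in $H_\gamma$,
with all variables denoting~$o$. This takes polynomial time and does not
involve $\gamma$. Ask for a solution to each of the distinct words that
occur in these values. The answers extend to a function $\gamma$ as
above, and Lemma~\ref{l-model} gives a satisfying assignment. Thus
$\HCS(\Phi_R)\le_m R^*$.

\begin{lemma}\label{l-hard}
$R\le_m\HCS(\Phi_R)$.
\end{lemma}
\begin{proof}
Given $w$, put $t=t(|w|)$ and
\[
a_1\dots a_m:=0^t\,01\#\,\code w\,0^{2t}.
\]
Write this word as $\beta_1\dots\beta_J$ with each $\beta_j$ in
$\{0,01,01\#\}$. Let $\tau_0$ be a variable and
$\tau_j:=f^{3-|\beta_j|}g\tau_{j-1}$. Our instance consists of all pairs
of terms from
\[
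\{f^i\tau_j,\ f^ig\tau_j\mid 0\le i\le m+3,\ 0\le j\le J\}.
\]
Fix a satisfying assignment. Say that $\tau$ \emph{spells}
$c_1\dots c_l$ if $A_{c_i}(f^{l-i}\tau)$ is true for all $i$. We claim
that $\tau_j$ spells $\beta_1\dots\beta_j$. This is trivial for $j=0$.
The atom $E(\tau_{j-1},f^3g\tau_{j-1})$ is true, so by axiom~4 and the
induction hypothesis, $f^3g\tau_{j-1}$ spells $\beta_1\dots\beta_{j-1}$.
By the other conjuncts of $\alpha$, the term $g\tau_{j-1}$ spells
$\beta_1\dots\beta_{j-1}01\#$, and the claim follows.

Put $\xi_i:=f^{m-i}\tau_J$ and let $b_i$ be the truth value of
$G(\xi_i)$. Start the automaton on any row that has $(a_i,b_i)$ in the
cells $i=1,\dots,m$. If $s<i\le m-s$ and cell $i$ has state $q$ at time
$s$, then $T_q(\xi_{i+s},\xi_i)$ is true. For $s=0$ this is axiom~1. The
step from $s$ to $s+1$ is axiom~2 with $x=\xi_{i+s+1}$ and
$z=\xi_{i+1}$.

During its first $t$ steps, the head started at the wall $t+3$ stays in
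this range of $i$ and $s$. By axiom~3 it does not reject. Hence the $|w|$
bits $b_i$ behind $\code w$ form a solution to $w$.
\end{proof}

By~(\ref{e-star}), $\HCS(\Phi_R)\equiv_m R^*$. It remains to reduce the
language. From now on we read a unary atom $P(\tau)$ as $P(\tau,\tau)$,
so that the relation symbols $P_1,\dots,P_k$ are all binary. Take unary
function symbols $e_0,e_1$, a binary relation symbol $P$, and distinct
strings $\kappa_f,\kappa_g,\kappa_1,\dots,\kappa_k$ over $\{e_0,e_1\}$
of the same length. Translate $f$ by $\kappa_f$, $g$ by $\kappa_g$, and
$P_j(\sigma,\tau)$ by $P(\kappa_j\sigma,\tau)$. Let $\Phi$ be the
translation of $\Phi_R$. Instances of $\HCS(\Phi_R)$ translate to
instances of $\HCS(\Phi)$, and assignments pull back.

In the other direction, decode the new terms by
$d(\kappa_f\tau)=fd(\tau)$ and $d(\kappa_g\tau)=gd(\tau)$, and let $d$
send all other terms to a fixed variable. The map
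$P(\kappa_j\sigma,\tau)\mapsto P_j(d(\sigma),d(\tau))$ sends the matrix
of $\Phi$ at $(\sigma,\tau)$ to the matrix of $\Phi_R$ at
$(d(\sigma),d(\tau))$. So $\Phi$ is consistent and
$\HCS(\Phi)\equiv_m\HCS(\Phi_R)$.
\end{proof}

This language is minimal. With one variable, or with unary relation
symbols in place of the binary one, the problem is in $\FP$ by (F2) and
(F3). With a single unary function symbol it is equivalent to a unary
problem (see Section~\ref{s-prefix}), and so has circuits of polynomial
size.

\section{Provability and reductions}\label{s-red}

We begin with the positive result. It extends the universal and the
existential case proved in~\cite[Section~4]{P15}.

\begin{proposition}\label{p-EA}
Let $\Phi$ be a consistent prenex sentence and let $\Psi$ have a prefix
in $\exists^*\forall^*$. If $\Phi\vdash\Psi$, then
$\HCS(\Psi)\le_m\HCS(\Phi)$.
\end{proposition}
\begin{proof}
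Replacing $\Phi$ by $\Sk(\Phi)$, assume that $\Phi$ is universal. Let
$\Psi=\exists\bar y\forall\bar x\,\psi(\bar y,\bar x)$. We use the form
of Herbrand's theorem known as the KPT theorem~\cite{KPT}. It gives
tuples of terms $\bar t_1,\dots,\bar t_r$, possibly containing a new
constant, and a conjunction $\Delta$ of instances of the matrix of
$\Phi$ such that
\begin{equation}\label{e-kpt}
\Delta(\bar x_1,\dots,\bar x_r)\to
\bigvee_{j=1}^r\psi(\bar t_j(\bar x_1,\dots,\bar x_{j-1}),\bar x_j)
\end{equation}
is a tautology.

Let $\bigwedge_{i=1}^n\psi(\bar c,\bar\sigma_i(\bar c))$ be an instance
of $\HCS(\Psi)$, where $\bar c$ are the Skolem constants. Write
$[n]=\{1,\dots,n\}$, and $s|l$ for the initial segment of length $l$ of
a sequence $s$. For $s\in[n]^j$ with $0\le j<r$, and $i\in[n]$, define
recursively
\[
\bar a_s:=\bar t_{j+1}(\bar b_{s|1},\dots,\bar b_{s|j}),\qquad
\bar b_{si}:=\bar\sigma_i(\bar a_s).
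\]
Since $r$ is constant, the conjunction
$\bigwedge_{s\in[n]^r}\Delta(\bar b_{s|1},\dots,\bar b_{s|r})$ has
polynomial size. Ask the oracle for a satisfying assignment, and make
all other atoms false.

There is an $s$ such that $\psi(\bar a_s,\bar b_{si})$ is true for all
$i$. Otherwise we could extend the empty sequence $r$ times, each time
by an $i$ for which this formula is false, and so falsify an instance
of~(\ref{e-kpt}). Find such an $s$ by exhaustive search, and pull the
assignment back along $\bar c\mapsto\bar a_s$.
\end{proof}

\begin{lemma}\label{l-transfer}
Let $\Psi$ be a consistent prenex sentence. Let $s_f(x)$ and $s_g(x)$ be
terms, possibly containing a new constant, in which $x$ is the only
variable and occurs once. If $\Sk(\Psi)$ proves the sentence obtained
from $\Phi_R$ by substituting $s_f,s_g$ for $f,g$, then
$R^*\le_m\HCS(\Psi)$.
\end{lemma}
\begin{proof}
The substitution increases the length of terms linearly. Hence it
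reduces $\HCS(\Phi_R)$ to the problem of the new universal sentence.
Apply Proposition~\ref{p-EA} to $\Sk(\Psi)$ and this sentence.
\end{proof}

The next theorem shows that skolemizing one provable $\forall\exists$
sentence can raise the complexity from $\FP$ to any prescribed level.

\begin{theorem}\label{t-lazy}
For every $R\in\TFNP$ there are logically equivalent consistent
sentences $\Lambda_R$ and $\Psi_R$ such that $\Lambda_R$ is universal,
\[
\HCS(\Lambda_R)\in\FP\qquad\text{and}\qquad\HCS(\Psi_R)\equiv_m R^*.
\]
The prefix of $\Psi_R$ can be either $\forall\exists\forall$ or
$\forall\forall\exists$.
\end{theorem}
\begin{proof}
Take $\theta$ and $\alpha$ from Section~\ref{s-main} and new unary
function symbols $g_0,g_1$. Put
\begin{align*}
\lambda(x,z)&:=\theta(x,z)\wedge(\alpha(x,g_0x)\vee\alpha(x,g_1x)),\\
\Lambda_R&:=\forall x\forall z\,\lambda(x,z),\\
\Psi_R&:=\forall x\exists y\forall z\,(\lambda(x,z)\wedge\alpha(x,y)).
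\end{align*}
For the other prefix, exchange $\exists y$ and $\forall z$. Since
$\Lambda_R$ proves $\forall x\exists y\,\alpha(x,y)$, all three
sentences are equivalent.

Let the Skolem term for $y$ be $h(x)$ or $h(x,z)$.
Lemma~\ref{l-transfer} applies with $s_f=fx$ and with $s_g=h(x)$ or
$s_g=h(x,c)$, where $c$ is a new constant. Conversely, $H_\gamma$
becomes a model of $\Sk(\Psi_R)$ if $g_0$, $g_1$ and $h$ all apply $g$
to their first argument. The argument following Lemma~\ref{l-model} then
gives $\HCS(\Psi_R)\le_m R^*$.

Now consider an instance of $\HCS(\Lambda_R)$. Let $\mathcal T$ be the
set of all subterms of its conjunction, and let $n=|\mathcal T|$. Let
$\nu(\sigma)$ be the number of terms in $\mathcal T$ that have $\sigma$
as a subterm. All function symbols are unary, so no term contains both
$g_0\sigma$ and $g_1\sigma$. Therefore
\[
\nu(g_0\sigma)+\nu(g_1\sigma)\le\nu(\sigma).
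\]
Of these two terms, call the one with smaller $\nu$ \emph{light}, taking
$g_0\sigma$ in case of a tie. As in the heavy path decomposition of
trees~\cite{ST}, a term in $\mathcal T$ has at most $\log_2n$ light
subterms: going outwards, $\nu$ never increases, is at least halved at
each light subterm, and ends at least $1$.

Assign histories to terms as follows. Variables get $o$, and
\[
\val(f\sigma)=f(\val(\sigma)),\qquad
\val(g_b\sigma)=
\begin{cases}g(\val(\sigma))&\text{if $g_b\sigma$ is light,}\\
o&\text{otherwise.}\end{cases}
\]
Let $\gamma(w)$ be the least solution to $w$. Give each atom its truth
value in $H_\gamma$ on these histories. Since $\val$ commutes with $f$,
every $\theta(\sigma,\tau)$ is true, and so is
$\alpha(\sigma,g_b\sigma)$ for the light term $g_b\sigma$. Thus the
assignment satisfies the instance.

Each of the histories has at most $2\log_2n$ letters different from
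$\#$. So a word $w$ occurring in one of them has $|w|\le\log_2n$, and
$\gamma(w)$ can be found by trying at most $n$ strings. By
Lemma~\ref{l-model}, the assignment is computable in polynomial time.
\end{proof}

\begin{corollary}\label{c-two}
For all $R,S\in\TFNP$ there are logically equivalent consistent prenex
sentences $\Psi,\Psi'$ with $\HCS(\Psi)\equiv_m R^*$ and
$\HCS(\Psi')\equiv_m S^*$.
\end{corollary}
\begin{proof}
Use disjoint languages for $R$ and $S$. Write $\Psi_R\wedge\Lambda_S$
and $\Lambda_R\wedge\Psi_S$ under the prefix
$\forall x\exists y\forall z$. The two sentences are equivalent. An
instance of either splits into two conjunctions without common atoms.
Both are satisfiable, and the one that comes from $\Lambda_S$ or
$\Lambda_R$ can be satisfied in polynomial time.
\end{proof}

We can now answer Pudl\'ak's question for every prefix. Function symbols
are allowed here.

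\begin{corollary}\label{c-problem}
For a prefix $\pi$, consider the statement: if $\Phi$ is a consistent
prenex sentence, $\Psi$ has prefix $\pi$, and $\Phi\vdash\Psi$, then
$\HCS(\Psi)\le_T\HCS(\Phi)$. It is true if $\pi$ is in
$\exists^*\forall^*$ or $\exists^*\forall\exists^*$. For every other
$\pi$ it is equivalent to $\TFNP=\FP$. The same holds for $\le_m$.
\end{corollary}
\begin{proof}
The positive cases are Proposition~\ref{p-EA} and (F2). Any other prefix
contains $\forall\exists\forall$ or $\forall\forall\exists$ as a
subsequence. Adding vacuous quantifiers to $\Psi_R$, we get from the
statement that $R\le_T\HCS(\Lambda_R)\in\FP$ for every $R\in\TFNP$. If
$\TFNP=\FP$, the statement is trivial.
\end{proof}

The device of several candidates works for every pure sentence, for
instance for any finitely axiomatized set theory.

\begin{theorem}\label{t-every}
Every consistent pure sentence $\Phi$ is logically equivalent to a pure
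prenex sentence $\Phi'$ such that $\HCS(\Phi')$ can be solved on inputs
of length $n$ by circuits of size $n^{O(\log\log n)}$.
\end{theorem}
\begin{proof}
Write $\Phi$ as $\forall x_1\exists y_1\dots\forall x_k\exists
y_k\,\phi(x_1,y_1,\dots,x_k,y_k)$, with Skolem functions
$h_1,\dots,h_k$. Let $c=2^{k+1}$. Let $X_i$ be a list of variables
$x_s$, $s\in[c]^{i-1}$, and $Y_i$ a list of variables $y_s$,
$s\in[c]^i$. Put
\[
\Phi':=\forall X_1\exists Y_1\dots\forall X_k\exists Y_k
\bigvee_{s\in[c]^k}\phi(x_{s|0},y_{s|1},x_{s|1},y_{s|2},\dots,
x_{s|k-1},y_{s|k}).
\]
This is a prenex form of the sentence obtained from $\Phi$ by replacing,
recursively, each existential subformula by a disjunction of $c$ copies
of it. So it is equivalent to $\Phi$. Let $F_s$ be the Skolem function
for $y_s$, where $s\in[c]^i$. Its arguments in the places
$x_{s|0},\dots,x_{s|i-1}$ will be called \emph{relevant}.

Given an instance, let $\mathcal T$ be the set of all subterms of the
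terms substituted for the variables $x_s$ and $y_s$. Then
$|\mathcal T|=O(n)$. For each pair $(s,\bar\tau)$ such that some
$F_{sj}(\bar\tau)$ is in $\mathcal T$, choose $j(s,\bar\tau)\in[c]$
uniformly and independently. Call $F_{sj}(\bar\tau)$ \emph{live} if
$j=j(s,\bar\tau)$. For a live term $\sigma$ with $i$ relevant arguments
$\sigma_1,\dots,\sigma_i$, put
\[
\val(\sigma):=h_i(\val(\sigma_1),\dots,\val(\sigma_i)).
\]
Let $\val$ send all other terms to a fixed variable $v$.

In each conjunct of the instance, the choices determine successively the
entries of an $s\in[c]^k$ such that the terms for
$y_{s|1},\dots,y_{s|k}$ are live. The map $\val$ sends the disjunct $s$
to an instance of the matrix of $\Sk(\Phi)$. Fix a model of $\Sk(\Phi)$
and a value of $v$ in it. We satisfy the instance by giving each atom
$P(\bar\sigma)$ the truth value of $P(\val(\bar\sigma))$ in this model.

It remains to bound the part of the model that is needed. View
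$\mathcal T$ as a graph with edges from terms to their relevant
arguments. Call a set $Z\ni\sigma$ \emph{rooted at} $\sigma$ if all its
members are reachable from $\sigma$ inside $Z$. There are at most
$2^{km}$ such sets of size $m$, since a breadth-first search
reconstructs $Z$ from $k$ bits per member. Given $m$ distinct terms are
all live with probability at most $c^{-m}$, since the events are
independent unless two of them exclude each other. Take
$m=\lceil\log_2(2|\mathcal T|)\rceil$. With probability at least
$1-|\mathcal T|2^{-m}\ge1/2$, there is no rooted set of $m$ live terms.
In that case every $\val(\sigma)$ has at most $m$ distinct subterms.

There are only $m^{O(m)}=n^{O(\log\log n)}$ such terms in
$v,h_1,\dots,h_k$. So we can build the truth values of all atoms on them
into the circuit. The resulting randomized circuit succeeds with
probability at least $1/2$, and its output can be checked. Following
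Adleman~\cite{Adleman}, repeat it $n+1$ times and fix random bits that
work for all inputs of length $n$.
\end{proof}

\section{Quantifier prefixes}\label{s-prefix}

\begin{theorem}\label{t-prefix}
Let $\pi$ be a prefix, and consider the problems $\HCS(\Phi)$ for
consistent pure sentences $\Phi$ with prefix $\pi$.
\begin{enumerate}
\item If $\pi$ is in $\exists^*\forall^*$, $\exists^*\forall\exists^*$
  or $\exists^*\forall\forall\exists^*$, they are all in $\FP$.
\item If $\pi$ is in $\exists^*\forall\exists\forall\forall^*$, they
  are, up to $\equiv_m$, exactly the problems $U^*$ for unary
  $U\in\TFNP$.
\item For every other $\pi$ they are, up to $\equiv_m$, exactly the
  problems $R^*$ for $R\in\TFNP$.
\end{enumerate}
\end{theorem}

Part 1 follows from (F1) and (F2). For the other parts we need to
eliminate nested occurrences of $f$. Suppose that we have open formulas
whose relation symbols are binary and whose only function symbol is $f$,
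nested at most three times. For each relation symbol $P$, introduce
symbols $P^{ab}$ for $0\le a,b\le3$, with $P^{00}=P$. Let $\psi^\flat$
be obtained from $\psi$ by replacing each atom $P(f^au,f^bu')$, where
$u,u'$ are variables, by $P^{ab}(u,u')$. Let $\rho(x,y,z)$ be the
conjunction of all formulas
\[
P^{a+1,b}(x,z)\equiv P^{ab}(y,z),\qquad
P^{a,b+1}(z,x)\equiv P^{ab}(z,y)
\]
whose indices are in range. By induction on $a+b$, the sentence
$\forall x\forall z\,\rho(x,fx,z)$ is equivalent to the definitions
\begin{equation}\label{e-def}
\forall x\forall z\,(P^{ab}(x,z)\equiv P(f^ax,f^bz)).
\end{equation}

\begin{proof}[Proof of part 3]
A prefix not covered by parts 1 and 2 has at least two universal
quantifiers. If an $\exists$ follows the third one, the prefix contains
$\forall\forall\forall\exists$. If an $\exists$ lies between the second
and the third, it contains $\forall\forall\exists\forall$. Otherwise
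some $\exists$ lies between the first two, and there is a further
$\exists$ after the first $\forall$. Then the prefix contains
$\forall\exists\exists\forall$ or $\forall\exists\forall\exists$. As
$\HCS(\Phi)\equiv_m\HCS(\Phi)^*$ always holds, it suffices to represent
each $R^*$ with each of these four prefixes.

Put $\chi(x,y,z):=\rho(x,y,z)\wedge\theta^\flat(x,z)$, and expand
$H_\gamma$ according to~(\ref{e-def}). For the prefixes
$\forall x\exists y\exists y'\forall z$ and
$\forall x\exists y\forall z\exists y'$ use the matrix
\[
\chi(x,y,z)\wedge\alpha^\flat(x,y').
\]
Lemma~\ref{l-transfer} applies to the Skolem terms for $y$ and $y'$,
with a constant in place of $z$ in the second case. Interpreting these
terms in $H_\gamma$ as $fx$ and $gx$ gives consistency and the reduction
to $R^*$, as after Lemma~\ref{l-model}.

For $\forall x\forall v\exists y\forall z$ and
$\forall x\forall v\forall z\exists y$, take new relation symbols $N,K$
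and the matrix
\begin{multline*}
(N(x,v)\to\chi(x,v,z))\ \wedge\ (K(y)\equiv\neg(K(x)\wedge K(v)))\\
\wedge\ (K(v)\to N(x,y))\ \wedge\ (\neg K(v)\to\alpha^\flat(x,y)).
\end{multline*}
Let $h(x,v)$ be the Skolem term for $y$, with a constant $c$ in place of
$z$ in the second case. Put $t_1:=h(c,h(c,c))$ and $t_0:=h(t_1,t_1)$.
The skolemization proves $K(t_1)$ and $\neg K(t_0)$. Hence it proves
$\chi(x,h(x,t_1),z)$ and $\alpha^\flat(x,h(x,t_0))$ for all $x,z$. So
Lemma~\ref{l-transfer} applies with $s_f=h(x,t_1)$ and $s_g=h(x,t_0)$.

For the converse, take the domain $H_\gamma\times\{0,1\}$. Let $K$ say
that the second coordinate is~$1$, let $N((u,b),(u',b'))$ say that
$u'=fu$, and let the old relations ignore the second coordinate. Define
\[
h((u,b),(u',1))=(fu,1-b),\qquad h((u,b),(u',0))=(gu,1),
\]
ignoring the argument $z$ if it is present. This is a model of the
skolemization. Terms can be evaluated in it in polynomial time without
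knowing $\gamma$, so Lemma~\ref{l-model} again gives a reduction to
$R^*$.
\end{proof}

\begin{proof}[Proof of part 2]
The language of $\Sk(\Phi)$ has only constants and at most one unary
function symbol $f$. Let $U$ ask, on input $1^n$, for a solution to the
instance formed by all tuples of terms $f^ic$ with $i\le n$, where $c$
is a constant or one fixed variable. After all variables are identified,
every instance of length $n$ is a part of this one. Hence
$\HCS(\Phi)\equiv_m U\equiv_m U^*$.

Now let a unary $U\in\TFNP$ be given. We represent $U^*$ with the prefix
$\forall\exists\forall$. The difficulty is that no constant is available
to mark the place where a computation starts. As in the aperiodic
tilings of Berger and Robinson~\cite{Berger,Robinson}, we force a
hierarchy of blocks of doubling size and compute in each of them.

Assume that all solutions to $1^n$ have the same polynomial length
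$p(n)\ge1$. For $n=0,1,2,\dots$, the machine $M$ reads the next $p(n)$
bits of the guess and rejects if they are not a solution to $1^n$. Stage
$n$ ends after polynomially many steps. Let $Q,\iota,\delta$ describe
this machine.

We use Boolean variables $X[i,t]$ for $i\in\Z$ and $t\ge0$, where $X$ is
one of $W$ (wall), $C$ (clock), $Z$ (end of a round), $\Pi$ (parity),
$G$ (guess), and $T_q$ for $q\in Q$. Let $K[i,t]$ abbreviate
$\neg Z[i,t]\vee\Pi[i,t]$. The constraints at the point $(i,t)$ are:
\begin{itemize}
\item[(a)] $W[i,0]\wedge C[i,0]$;
\item[(b)] $Z[i,t]\equiv Z[i+1,t]$, and
  $W[i,t]\to(Z[i,t]\equiv C[i,t])$;
\item[(c)] $\Pi[i+1,t]\equiv(\Pi[i,t]\oplus W[i,t])$;
\item[(d)] $W[i,t+1]\equiv(W[i,t]\wedge K[i,t])$, and
  $C[i+1,t+1]\equiv(C[i,t]\wedge K[i,t])$;
\item[(e)] $Z[i,t]\wedge W[i,t+1]\wedge G^b[i,t+1]\to
  T_{\iota(\#,b)}[i,t+1]$, and\\
  $Z[i,t]\wedge\neg W[i,t+1]\wedge G^b[i,t+1]\to T_{\iota(0,b)}[i,t+1]$;
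\item[(f)] $\neg Z[i,t]\wedge T_p[i-1,t]\wedge T_q[i,t]\wedge
  T_r[i+1,t]\to T_{\delta(p,q,r)}[i,t+1]$;
\item[(g)] $\neg T_q[i,t]$, if $q$ is rejecting.
\end{itemize}
Put $t_j=2^{j+1}-2$. \emph{Round} $j\ge0$ consists of the times
$t=t_{j-1}+s$ with $1\le s\le2^j$. The intended pattern in this round
is, for some $r_j$,
\begin{equation}\label{e-pattern}
W[i,t]\Leftrightarrow 2^j\mid i-r_j,\qquad
C[i,t]\Leftrightarrow 2^j\mid i-r_j-s,\qquad
Z[i,t]\Leftrightarrow s=2^j.
\end{equation}

\smallskip
\emph{The constraints are satisfiable.} Choose solutions $y_n$ to $1^n$
for all $n$. Define $W,C,Z$ by~(\ref{e-pattern}) with all $r_j=0$. In
round $j$, let $\Pi[i,t]$ say that $\lceil i/2^j\rceil$ is even. Let
$G[i,t]$ be the bit number $i\bmod2^j$ of $y_0y_1y_2\dots$, where bits
are numbered from $1$ and walls get $0$. For $j\ge1$, let $T_q[i,t]$ say
that cell $i$ has state $q$ at time $s-1$ in the run on the row given by
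$W$ and $G$. In round $0$ all $T_q$ are false. Constraints (a)--(f)
follow from these definitions, and (g) holds because all guesses are
correct. Since $2^j\le t+1$, each $X[i,t]$ is computable from
$y_0,\dots,y_t$ in time polynomial in $|i|+t$.

\smallskip
\emph{A small window determines a solution.} Given $n$, take the least
$k\ge1$ such that $M$ finishes stage $n$ within $2^k-1$ steps, according
to the polynomial time bound. Put $L=6\cdot2^k$. Suppose that the
constraints hold at all points with $0\le i\le L$ and $0\le t\le t_k$.

We show by induction on $t\le t_k$ that~(\ref{e-pattern}) holds for
$t\le i\le L$. For $t=0$ the values of $W$ and $C$ are given by (a). If
$W$ and $C$ are as claimed at time $t$, then $[t,L]$ contains a wall,
and (b) gives the claimed value of $Z$. If $Z$ is false, (d) keeps the
walls and shifts the clock by one cell. If $Z$ is true, then $W$ and $C$
coincide. By (c), $\Pi$ alternates on consecutive walls. So (d) keeps
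every second wall and puts the clock one cell to the right of each
remaining wall. This starts the next round.

Consider the row given by $W$ and $G$ at time $t_{k-1}+1$ on the
interval $I=[2\cdot2^k,6\cdot2^k]$. Suppose that $s<2^k$, that
$[i-s,i+s]\subseteq I$, and that cell $i$ has state $q$ at time $s$ in
the run on this row. By (e), (f) and induction on $s$, the variable
$T_q[i,t_{k-1}+1+s]$ is true. There is a wall in
$[3\cdot2^k,4\cdot2^k)$. The first $2^k-1$ steps of the head started
there stay in this range and do not reach the next wall. By (g) it does
not reject. So the guess behind this wall contains a solution to $1^n$
at a known position.

\smallskip
\emph{The sentence.} Regard each $X$ as a binary relation symbol, and add
a symbol $D$. Let $\eta(x,z)$ be the conjunction of
\[
D(x,x),\qquad D(x,z)\to D(x,fz),\qquad W(x,x)\wedge C(x,x),
\]
and of the formulas $D(f^2x,fz)\to\zeta$, where $\zeta$ is one of the
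constraints (b)--(g) with each $X[i+a,t+b]$ replaced by
$X(f^{2-a-b}x,f^{1-a}z)$. Here $a\in\{-1,0,1\}$ and $b\in\{0,1\}$.

A model of $\forall x\forall z\,\eta$ has domain $\Z$ and $f(j)=j-1$. In
it $D(j,i)$ means $j\ge i$, and $X(j,i)$ means that $j\ge i$ and
$X[i,j-i]$ holds in the solution constructed above. Indeed, if $z=i+1$
and $x=i+t+2$, then $D(f^2x,fz)$ says $t\ge0$, and $\zeta$ is the
constraint at $(i,t)$.

Conversely, put $m=L+t_k+2$ and $\xi_j=f^{m-j}v$ for a variable $v$.
Consider an assignment that satisfies $\eta(\xi_j,\xi_i)$ for all
$0\le i,j\le m$. It makes $D(\xi_j,\xi_i)$ true for $i\le j$. So the
values $X[i,t]:=X(\xi_{i+t},\xi_i)$ satisfy the constraints in the
window, and they give a solution to $1^n$. Thus
$U\le_m\HCS(\forall x\forall z\,\eta)$.

Finally, let
\[
\Phi:=\forall x\exists y\forall z\,(\rho(x,y,z)\wedge\eta^\flat(x,z)).
\]
With $f$ as the Skolem function, $\Sk(\Phi)$ proves
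$\forall x\forall z\,\eta$. So $U^*\le_m\HCS(\Phi)$ by
Proposition~\ref{p-EA} and~(\ref{e-star}). The model on $\Z$, expanded
by~(\ref{e-def}), satisfies $\Sk(\Phi)$. If variables denote $0$, the
atoms of an instance of length $n$ can be evaluated in it from
$y_0,\dots,y_{O(n)}$. Hence $\HCS(\Phi)\le_m U^*$.
\end{proof}

\section{A many-one separation}

One would like to replace $R^*$ by $R$ in Theorem~\ref{t-main}. We show
that this is unlikely to be possible. Some assumption is needed, since
all problems are equivalent if $\TFNP=\FP$. In the black-box setting,
the failure of $R^*\le_m R$ is known for the pigeonhole
problem~\cite{FGPR}. For an unrelativized example we combine two
problems that are hard for different reasons.

\begin{theorem}\label{t-sep}
Suppose that $\mathbf{EXP}\ne\mathbf{NEXP}\cap\mathbf{coNEXP}$. Suppose
also that, for some $\varepsilon>0$, some $S\in\TFNP$ needs circuits of
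size $2^{\ell^\varepsilon}$ on all sufficiently large input lengths
$\ell$. Then there is an $R\in\TFNP$ that is not many-one equivalent to
any $\HCS$ problem.
\end{theorem}
\begin{proof}
Take a language in $\mathbf{NEXP}\cap\mathbf{coNEXP}$ but not in
$\mathbf{EXP}$. For some $c$, membership and non-membership of $w$ have
certificates that can be checked in time $2^{O(|w|^c)}$. If $n$ has the
binary expansion $1w10^{|w|^c}$, let $U$ ask on input $1^n$ for a
certificate of either kind. Other inputs are trivial. Then $U\in\TFNP$,
and $U$ is not solvable in quasipolynomial time.

Fix an integer $d>1/\varepsilon$ and put
$\ell(n)=\lceil\log_2n\rceil^d$. Let $S'$ ask, on input $(1^n,w)$ with
$|w|=\ell(n)$, for a solution to the instance $w$ of $S$. Exhaustive
search solves $S'$ in quasipolynomial time. Let $R$ be the disjoint
union of $U$ and $S'$.

By Corollary~\ref{c-degrees}, it suffices to refute $R^*\le_m R$.
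Suppose that there is such a reduction. Let $q(n,w)$ be its query on the
list consisting of $1^n$ and $(1^n,w)$.

\emph{Case 1:} for all large $n$ there is a $w$ of length $\ell(n)$ such
that $q(n,w)$ is not an instance of $U$. In quasipolynomial time we can
find such a $w$, answer the query, and obtain a solution to the instance
$1^n$ of $U$. This contradicts the choice of $U$.

\emph{Case 2:} for infinitely many $n$, all queries $q(n,w)$ are
instances of $U$. For each such $n$ there are only polynomially many
possible queries, so their answers can be built into a circuit. It
solves $S$ on length $\ell=\ell(n)$ and has size
$n^{O(1)}=2^{O(\ell^{1/d})}$. This contradicts the choice of $S$.
\end{proof}

\section{Conclusions}

Herbrand consistency search realizes all Turing degrees of $\TFNP$, and
the need to solve several instances at once is the only obstacle to
realizing a many-one degree. The characterization is unconditional, but
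our example of this obstacle uses two hardness assumptions.

\begin{problem}
Can a total polynomial search problem $R$ with $R^*\not\le_m R$ be
obtained from a weaker assumption, such as the existence of one-way
permutations?
\end{problem}

Unless $\TFNP=\FP$, the complexity of $\HCS(\Phi)$ is a property of the
way in which $\Phi$ is written, and not of the theory that it
axiomatizes. Anticipating this possibility, Pudl\'ak suggested
considering the problems of all prenex consequences of $\Phi$ together.
Theorem~\ref{t-lazy} shows that these can be arbitrarily harder than
$\HCS(\Phi)$ itself. We have not addressed his other problem, whether
$\HCS(T)$ is reducible to a search problem provably total in~$T$.
Theorems~\ref{t-lazy} and~\ref{t-every} indicate that the axiomatization
of $T$ should be specified when that question is asked.

\end{document}
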